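\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[]{The base scheme of the linear system of generalized theta functions in rank five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB_r$ be the base scheme of the determinant line bundle on the moduli space of semi-stable rank-$r$ bundles with trivial determinant over a curve $C$. For a general curve of any genus $g \geq 3$ we determine the first non-empty $\cB_r$ completely. It occurs for $r=5$, it is smooth, and it has two connected components, each an \'etale cover of degree $5^{2g}$ of the fifth symmetric product of $C$.
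\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$ with Jacobian $J$. We write $\cM_r$ for the moduli space of semi-stable bundles of rank $r$ and trivial determinant over $C$, and $\cB_r \subset \cM_r$ for the base scheme of its determinant line bundle $\cL$. By \cite{BNR} the system $|\cL|$ is spanned by the divisors $\{E \mid h^0(C,E \otimes L)>0\}$ with $L \in \Pic^{g-1}(C)$. The points of $\cB_r$ are therefore the bundles \emph{without theta divisor}, that is, those with $h^0(C,E \otimes L)>0$ for every such $L$.

\bigskip

The first examples are due to Raynaud \cite{R}, who also proved that $\cB_2 = \emptyset$, and that $\cB_3 = \emptyset$ for a general curve. Further base points were studied in \cite{A}, \cite{He}, \cite{Hi}, \cite{Po}. Following \cite{B1} section 6, let $r(C)$ be the least $r$ with $\cB_r \neq \emptyset$. Pauly \cite{P1} proved that $r(C) \leq g+2$, and that $r(C) \leq 4$ for hyperelliptic $C$. In genus $2$ he then determined the first base scheme: $\cB_4$ consists of $16$ reduced points \cite{P2}.

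\bigskip

We determine the first base scheme in every genus $g \geq 3$, for non-hyperelliptic curves satisfying the following condition.
\begin{enumerate}
\item[(H)] Every effective divisor $\Delta \subset J$ with $\Delta \cdot C \leq 6g$ is numerically equivalent to a multiple of the Riemann theta divisor $\Theta$.
\end{enumerate}
This holds whenever $J$ has Picard number one. Since divisors of bounded degree form a bounded family, it holds on a dense Zariski-open subset of the moduli space of curves. Let $C^{(5)}$ be the fifth symmetric product of $C$, and consider its \'etale cover of degree $5^{2g}$
$$ Y = \{ (\lambda,\Gamma) \in \Pic^{-2}(C) \times C^{(5)} \mid \lambda^5(2\Gamma) \cong \cO_C \}.$$

\begin{thm}
Let $C$ be a non-hyperelliptic curve of genus $g \geq 3$ satisfying {\rm (H)}, for instance a general curve.
\begin{enumerate}
\item The scheme $\cB_5$ is smooth of dimension $5$ and consists of stable bundles, while $\cB_r = \emptyset$ for $r \leq 4$.
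\item It has exactly two connected components $\cB_5^+$ and $\cB_5^-$. They are exchanged by $E \mapsto E^*$, and each is isomorphic to $Y$.
\item The bundle $E \in \cB_5^+$ corresponding to $(\lambda,\Gamma)$ is an extension
$$ 0 \lra \lambda^{\oplus 5} \lra E \lra \cO_\Gamma^{\oplus 2} \lra 0.$$
\end{enumerate}
\end{thm}

Thus the bound $g+2$ of \cite{P1} is replaced by the exact value $5$, together with the list of all bundles attaining it. These bundles are explicit: see \eqref{amalgam} for arbitrary $\Gamma$, and section 2.5 for general $\Gamma$. The construction of section 2.5 works over every curve of genus $g \geq 3$. Condition (H) serves for the classification, and we do not know whether it can be removed.

\bigskip

We study how the sections of $E \otimes L$ vary with $L$. They define a divisor class on $J$, as in Hein's work \cite{He}. The use of evaluation maps comes from \cite{B2} and \cite{P2}. The main point is that, up to replacing $E$ by its dual, this class is $2\Theta$. The sections then have a symmetry, from which $E$ can be reconstructed.

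\bigskip

{\em Notations:} We omit $C$ from cohomology groups, and write $K$ for the canonical bundle, $E^\vee = E^* \otimes K$ for the Serre dual and $\equiv$ for numerical equivalence. Sections of $E \otimes L$ and $E^\vee \otimes L^{-1}$ are also viewed as maps $L^{-1} \to E$ and $E \to KL^{-1}$. For a globally generated line bundle $\zeta$, the evaluation bundle $E_\zeta$ is defined by
\begin{equation}\label{euler}
0 \lra \zeta^{-1} \lra H^0(\zeta)^* \otimes \cO_C \lra E_\zeta \lra 0 .
\end{equation}
Evaluation at $x \in C$ gives, up to a scalar, a section $ev_x \in H^0(\zeta)^*$ of $E_\zeta$ vanishing at $x$.

\section{Proof of Theorem 1.1}

Except in Proposition \ref{exist}, the curve $C$ is as in the theorem. A \emph{base bundle} is a semi-stable bundle $E$ of slope $g-1$ with $h^0(E \otimes L)>0$ for all $L \in J$. Tensoring with a fixed theta-characteristic $\kappa$, we view the points of $\cB_r$ as base bundles of determinant $\kappa^r$. If $E$ is a base bundle, then so are $E^\vee$ and at least one Jordan--H\"older factor of $E$.

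\subsection{The sections of a general twist}

Let $E$ be a base bundle of rank $r \leq 5$. Put $h_d = h^0(E \otimes \xi)$ for general $\xi \in \Pic^d(C)$.

\begin{lem}\label{cases}
Either $(h_{-1},h_0,h_1) = (0,1,r)$, or $r=5$ and $(h_{-1},h_0)$ is $(0,2)$ or $(1,3)$.
\end{lem}

\begin{proof}
The integer $\rho_d = h_d - h_{d-1}$ is the rank of the subbundle $F_\xi \subset E$ generically generated by $H^0(E \otimes \xi)$. It is non-decreasing in $d$, and
$$ h_0 = \sum_{d \leq 0} \rho_d = \sum_{d \geq 1} (r - \rho_d).$$
Suppose that $0 < \rho_d = \rho_{d+1} < r$. Then $F_\xi = F_{\xi(x)} = F_{\xi(x-y)}$ for general $x,y \in C$, so $F = F_\xi$ does not depend on $\xi$. Since $h^0(F \otimes \xi(x)) - h^0(F \otimes \xi) = \rk F$ for general $x$, we have $h^1(F \otimes \xi) = 0$. Semi-stability gives $h_d = \chi(F \otimes \xi) \leq d \rk F$, which contradicts $h_d \geq \max(1,rd)$.

So each value strictly between $0$ and $r$ is taken at most once, and $0<\rho_0<\rho_1<r$. If $h_0 = 1$ we get the first case. If $h_0 \geq 2$, then $2 \leq \rho_0 < \rho_1 \leq r-2$, so $r=5$, $\rho_0 = 2$ and $h_{-1} \leq 1$.
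\end{proof}

A line bundle on $C$ depending rationally on $L \in \Pic^d(C)$ is given by an endomorphism of $J$ followed by a translation. We call this endomorphism its \emph{linear part}. If the linear part is a non-zero integer, the line bundle is general for general $L$. It then has no sections unless its degree is at least $g$.

A line bundle on $C \times \Pic^d(C)$ has a \emph{type} $(a,\alpha,\beta)$. Here $a$ and $\alpha$ are the degree and the linear part of its restriction to $C \times \{L\}$, and $\beta$ is the symmetric endomorphism of $J$ defined by its restriction to $\{z\} \times \Pic^d(C)$, so that $\beta = n$ for the class $n\Theta$. Its restriction to the curve $z \mapsto (z,L(\pm z))$ has
\begin{equation}\label{type}
\text{linear part } \alpha \mp \beta \quad \text{and, if } \alpha,\beta \in \mathbb{Z}, \text{ degree } a \mp 2g\alpha + g\beta .
\end{equation}
It suffices to check this for pull-backs from the two factors and pull-backs of a Poincar\'e bundle, where it is standard.

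Let $\cP$ be the Poincar\'e bundle which is trivial over a point $z_0 \in C$, and let $p$ be the projection to the Picard variety. We define line bundles on $J$ by
$$ \cD^{-1} = \det p_*(E \otimes \cP), \qquad \cD'^{-1} = \det p_*(E^\vee \otimes \cP^{-1}).$$
The complex $Rp_*(E \otimes \cP)$ is represented by a map of vector bundles $K^0 \to K^1$ with $c_1(K^1) - c_1(K^0) \equiv r\Theta$. The dual of its cokernel is $p_*(E^\vee \otimes \cP^{-1})$. Hence
\begin{equation}\label{sum}
r\Theta \equiv \cD + \cD' + Z,
\end{equation}
where $Z \geq 0$ is the divisor of the torsion of $R^1p_*(E \otimes \cP)$.

\begin{prop}\label{sections}
We have $h_0 = 1$, $\cD \equiv n\Theta$ and $\cD' \equiv n'\Theta$, with $n,n' \geq 2$ and $n+n' \leq r$. Moreover:
\begin{enumerate}
\item The tautological sections $s$ of $E \otimes \cP \otimes \cD$ and $t$ of $E^\vee \otimes \cP^{-1} \otimes \cD'$ vanish on no divisor of $C \times J$. For general $L$, their restrictions $s_L \in H^0(E \otimes L)$ and $t_L \in H^0(E^\vee \otimes L^{-1})$ vanish nowhere, and $t_L(s_L) = 0$.
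\item For general $\xi \in \Pic^1(C)$, the map $C \to \PP H^0(E \otimes \xi)$, $x \mapsto s_{\xi(-x)}$, is given by a line bundle of degree $ng+1$ and linear part $n$. The sections $s_{\xi(-x)}$ span a space of dimension at least $n+2$. The same holds for $E^\vee$, with $n'$ in place of $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $(h_{-1},h_0) = (0,2)$. The wedge product gives a non-zero section of $\Lambda^2 E \otimes \cP^2 \otimes \cD$, and similarly for $E^\vee$. So $\cD$ and $\cD'$ are numerically equivalent to effective divisors, and \eqref{sum} and (H) give $\cD \equiv n\Theta$, $\cD' \equiv n'\Theta$. By \eqref{type}, restricting the section to a general curve $z \mapsto (z,L(z))$ gives an invertible subsheaf of $\Lambda^2E$ of degree $(4-n)g$. As $\Lambda^2 E$ is semi-stable of slope $2g-2$, we get $n \geq 3$. Likewise $n' \geq 3$, contradicting \eqref{sum}.

In the other two cases $h_d = 1$ for some $d \in \{0,-1\}$, and we define $\cD$ and $s$ over $\Pic^d(C)$. The kernel $\cD^{-1}$ of $K^0 \to K^1$ is a subbundle outside a set of codimension $2$. For general $\xi \in \Pic^{d+1}(C)$ the curve $x \mapsto \xi(-x)$ avoids this set. The kernel of the evaluation map of $E \otimes \xi$ is then the pull-back of $\cD^{-1}$ to this curve, twisted by $\cO_C(-z_0)$ because of the normalization of $\cP$. If $S$ is the span of the $s_{\xi(-x)}$, it follows that $S$ generates a subsheaf of rank $\dim S - 1$ and degree $\cD \cdot C + 1$. By semi-stability
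\begin{equation}\label{span}
\cD \cdot C + 1 \leq (\dim S - 1)(g+d).
\end{equation}
So $\cD \equiv n\Theta$ by (H). Restricting $s$ to a general curve $z \mapsto (z,L(z))$ gives an invertible subsheaf of $E$ of degree $(2-n)g - d$, whence $n \geq 2$. If $d=-1$, then $\dim S \leq 3$ and \eqref{span} fails. So $d = 0$, and \eqref{span} gives (2). The inequality $n+n' \leq r$ follows from \eqref{sum}.

Suppose that $s$ vanishes on an irreducible divisor of $C \times J$. At its general point $(z,L)$ we have $s_L \neq 0$, so $h^0(E \otimes L(-z))>0$. Since $h_{-1} = 0$, this divisor is the preimage under $(z,L) \mapsto L(-z)$ of a divisor $\Delta$. A general $s_L$ then has at least $\Delta \cdot C$ zeros, so $\Delta \cdot C \leq g-1$ by semi-stability. This contradicts (H). The same argument applies to $t$. Finally, $s_L$ deforms with $L$ in every direction, so $t_L(s_L) \in H^0(K)$ is orthogonal to $H^1(\cO_C)$.
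\end{proof}

In particular $r \geq 4$. By (2) and $h_0=1$, for \emph{every} $z \in C$ the vectors $s_L(z)$ span a subspace of $E_z$ of dimension at least $3$, and similarly for $t$. Replacing $E$ by $E^\vee$ if necessary, we assume until the end of section 2.4 that $n=2$.

\subsection{A symmetry}

\begin{prop}\label{symmetry}
There is $c \in \Pic^{-1}(C)$ with the following property. For general $(L,x) \in J \times C$ put
$$ \xi = Lc^{-1}, \qquad L_x = \xi^{-1}(x) = cL^{-1}(x).$$
Then $s_L(x)$ and $s_{L_x}(x)$ are proportional, and every section of $E^\vee \otimes \xi$ kills $s_L$. In particular $t_{L_x}(s_L) = 0$ and $t_L(s_{L_x}) = 0$.
\end{prop}

\begin{proof}
We restrict $s$ to the curve $x \mapsto (x,\xi^{-1}(x))$, for general $\xi \in \Pic^1(C)$. By \eqref{type} we obtain a non-zero section of $E \otimes c\xi$, for a fixed $c$ of degree $-1$. It must be a multiple of $s_{c\xi}$, which is the first assertion.

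For $u \in H^0(E^\vee \otimes \xi)$, the section $u(s_{L_x})$ of $K(x)$ vanishes at the base point $x$. So $u(s_L)$ vanishes at a general $x$, hence is zero. This applies to $t_{L_x} \in H^0(E^\vee \otimes \xi(-x))$. The last equality follows because $(x,L) \mapsto (x,L_x)$ is an involution of $C \times J$.
\end{proof}

We write $u_x$ for $t_{L_x}$ viewed as a section of $E^\vee \otimes \xi$, and $N$ for the line bundle of the map $x \mapsto u_x$. It has degree $n'g+1$ and linear part $n'$.

\begin{prop}\label{wedge}
For general $(L,x)$, the zero divisor of $s_L \wedge s_{L_x}$ is $x$. The zero divisor $\Xi_x$ of $t_L \wedge t_{L_x}$ has degree at most $1$ and does not depend on $L$.
\end{prop}

\begin{proof}
Let $(v,m)$ be $(s,2)$ or $(t,n')$. Let $\cZ \subset C \times C \times J$ be the divisorial part of the zero scheme of $(z,x,L) \mapsto v_L(z) \wedge v_{L_x}(z)$. If $L$ is general, then for \emph{every} $x$ we have $v_{L_x} \neq 0$ and $L_x \not\cong L$, hence $v_L \wedge v_{L_x} \neq 0$. So the divisors $\cZ_{z,L} \subset C$, in the variable $x$, have no fixed point as $z$ varies.

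For general $z$, let $(d,\nu,\beta)$ be the type of $\cZ_z \subset C \times J$. By (H), $\beta$ is an integer. The divisor $\cZ_z$ is invariant under $(x,L) \mapsto (x,L_x)$, so \eqref{type} gives $\nu = \beta - \nu$. Thus $\beta = 2\nu$ and $\nu \in \mathbb{Z}$. After division by the equation of $\cZ_z$, the components of the wedge product are sections of a line bundle of type $(mg-d,\,m-\nu,\,2m-2\nu)$. Hence $0 \leq \nu \leq m$.

We claim that $\nu = 0$. Otherwise $d \geq g$, and there are three cases.

If $\nu = m$, the plane $\langle v_L(z),v_{L_x}(z) \rangle$ does not depend on $L$. This is impossible, since the $v_L(z)$ span a space of dimension at least $3$.

If $m=2$ and $\nu = 1$, the residual line bundle on $C \times \{L\}$ is general of degree at most $g$, so it has $h^0 \leq 1$. The plane then does not depend on $x$. By symmetry it is invariant under $L \mapsto L(y-x)$, hence constant, which is again impossible.

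If $m = 3$, then $v = t$, $r=5$, and the $u_x$ span $H^0(E^\vee \otimes \xi) \cong \CC^5$. Evaluation at $z$ maps this space onto $s_L(z)^\perp \cong \CC^4$. So the sections whose value at $z$ is proportional to $t_L(z)$ form a line $\ell_z \subset \PP^4$. The preimage of $\ell_z$ under $x \mapsto u_x$ contains $z + \cZ_{z,L}$. For general $z,z'$ the two divisors obtained in this way are disjoint. A hyperplane containing $\ell_z$ and $\ell_{z'}$ therefore gives a non-zero section of
$$ N(-z-z'-\cZ_{z,L}-\cZ_{z',L}).$$
But this line bundle has linear part $3-2\nu \neq 0$ and degree $3g-1-2d<g$. The claim is proved.

It follows that $\cZ_z = D_z \times J$ for a divisor $D_z$ on $C$, all of whose points move with $z$. Let $f_z$ be the rational map $L \mapsto [v_L(z)]$. By Proposition \ref{sections}(1) we have $f_z^*\cO(1) \equiv m\Theta$. Suppose that $D_z \geq x+x'$. If $x = x'$, then $f_z$ is constant along a non-zero invariant vector field, contradicting ampleness. If $x \neq x'$, then $f_z$ is invariant under translation by $\cO_C(x-x')$, so $mx \sim mx'$. This is impossible, as $x$ is general and $m \leq g$. Hence $\deg D_z \leq 1$.

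No $f_z$ is constant, so every component of $\cZ$ dominates the first factor. Thus $\cZ$ is empty, or is the product of $J$ with the graph of a non-constant map $C \to C$, that is, of an automorphism. For $v=s$ this automorphism is the identity, by Proposition \ref{symmetry}.
\end{proof}

\subsection{The bundle $\ker t_L / \im s_L$}

For general $L$ we put
$$ G = (\ker t_L/\im s_L) \otimes \xi^{-1}, \qquad B = KL\xi.$$
The bundle $G$ has rank $r-2$ and slope $g-2$, and $B$ is general of degree $2g-1$. By Propositions \ref{symmetry} and \ref{wedge}, for general $x$ the section $s_{L_x}$ induces a nowhere vanishing section $\sigma_x$ of $G$. The coboundary map $H^0(G) \to H^1(L^{-1}\xi^{-1}) = H^0(B)^*$ sends $\sigma_x$ to the class of a simple pole at $x$, that is, to evaluation at $x$. It is injective because $h_{-1} = 0$. Hence
$$ H^0(G) = H^0(B)^* \cong \CC^g,$$
and this space is spanned by the $\sigma_x$. Moreover $u_x$ induces a map $G \to K$, still denoted $u_x$, which kills $\sigma_x$ and has image $K(-x-\Xi_x)$.

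If $r=4$, then $G/\sigma_x$ is a line bundle of degree $2g-4$ with at least $g-1$ sections, so $C$ is hyperelliptic. \emph{Therefore there is no base bundle of rank at most $4$, and every base bundle of rank $5$ is stable.} From now on $r=5$. We put
$$ M = \det E \otimes c^2K^{-2}, \qquad \zeta = KM^{-1}\xi, \qquad R = E_\zeta^\vee .$$
The line bundle $M$ has degree $g-3$ and does not depend on $L$. The line bundle $\zeta$ is general of degree $g+2$, and $\det G = \det R = K^2\zeta^{-1}$.

\begin{prop}\label{quotient}
Let $\sigma$ be a general section of $G$, or let $\sigma = \sigma_x$ with $x$ general. Then $G/\sigma \cong R$ and $H^0(G) \to H^0(R)$ is surjective. The bundle $R$ is simple and generically generated, a general section of $R$ vanishes nowhere, and $\Hom(R,\cO_C) = 0$.
\end{prop}

\begin{proof}
The kernel of $G/\sigma_x \to K(-x-\Xi_x)$ is $K\zeta^{-1}(x+\Xi_x)$. By Proposition \ref{wedge} it is general of degree at most $g-2$, so it has no sections. Hence $h^0(K(-x-\Xi_x)) \geq g-1$. As $C$ is not hyperelliptic, $\Xi_x = 0$ and
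\begin{equation}\label{lift}
H^0(G)/\sigma_x = H^0(G/\sigma_x) = H^0(K(-x)).
\end{equation}
By Riemann--Roch, $Q = (G/\sigma_x)^\vee$ has $h^0(Q) = 3$. It is an extension
\begin{equation}\label{ext}
0 \lra \cO_C(x) \lra Q \lra \zeta(-x) \lra 0.
\end{equation}
If \eqref{ext} were split, the subbundle of $G$ generically generated by $H^0(G)$ would have rank $2$ and determinant $K(-x)$. This is absurd, since that subbundle does not depend on $x$.

We now use an argument of \cite{PR}. As $\zeta(-x)$ is a base-point-free pencil, a line subbundle of $Q$ with two independent sections would split \eqref{ext}. So $\Lambda^2H^0(Q) \to H^0(\zeta)$ is injective, hence bijective. Since $\zeta$ is globally generated, so is $Q$, and $Q \cong E_\zeta$. The same holds for general $\sigma$, because $h^0((G/\sigma)^\vee) \geq 3$ always holds and the other conditions are open.

An endomorphism of $E_\zeta$ acts on $H^0(E_\zeta) = H^0(\zeta)^*$ preserving each line $\CC\, ev_x$, so it is a scalar. Since $K(-x)$ is globally generated and \eqref{ext} is not split, \eqref{lift} shows that the evaluation map of $R$ has rank $2$ generically and rank at least $1$ everywhere. So a general section has no zero. Finally \eqref{ext} gives $h^0(E_\zeta \otimes K^{-1}) = 0$.
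\end{proof}

\begin{lem}\label{martens}
Assume $g \geq 4$, and let $m \in H^0(R)$ vanish nowhere. Let $e \in \Ext^1(R,\cO_C)$ be a class whose coboundary map $H^0(R) \to H^1(\cO_C)$ is zero, and whose image under $m$ in $\Ext^1(R,R)$ is zero. Then $e=0$.
\end{lem}

\begin{proof}
By the second hypothesis, $e$ is the pull-back of
$$0 \lra \cO_C \stackrel{m}{\lra} R \lra \det R \lra 0$$
under $m' \wedge \cdot : R \to \det R$, for some $m' \in H^0(R)$. By the first, $m' \wedge H^0(R)$ is contained in $W = m \wedge H^0(R)$, which has dimension $g-2$. If $m' \in \CC m$, then $e = 0$.

Otherwise let $D$ be the divisor of $m \wedge m'$, so that $\det R = \cO_C(D)$ and $\deg D = 3g-6$. On $D$ we have $m' = am$ with $a \in H^0(\cO_D)$. The image $\overline{W}$ of $W$ in the space $H^0(\cO_D(D))$ of principal parts has dimension $g-3$ and is stable under multiplication by $a$. For $\tau \in \CC$ and $j \geq 1$, define effective divisors $D_{\tau,j}$ by requiring that $D_{\tau,1} + \dots + D_{\tau,j}$ be the subscheme of $D$ cut out by $(a-\tau)^j$. Then $D = \sum D_{\tau,j}$ and $D_{\tau,j} \leq D_{\tau,1}$.

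Taking kernels in $\overline{W}$, multiplication by $(a-\tau)^{j-1}$ embeds the quotient $\ker (a-\tau)^j/\ker(a-\tau)^{j-1}$ in the space of elements of $\overline{W}$ with poles bounded by $D_{\tau,j}$. These come from sections of $\cO_C(D_{\tau,j})$. Hence
$$ \sum \dim |D_{\tau,j}| \geq g-3 > 0.$$
The divisor $D_{\tau,1}$ is the zero divisor of $m' - \tau m$, so $K(-D_{\tau,1})$ is a quotient of $E_\zeta$. It is globally generated, and non-trivial because $H^0(E_\zeta^*) = 0$. Thus $h^1(\cO_C(D_{\tau,j})) \geq 2$.

By Martens' theorem (\cite{ACGH} IV.5.1) and Serre duality, on a non-hyperelliptic curve the line bundles of degree $d$ with $h^0 = i+1 \geq 2$ and $h^1 \geq 2$ form a family of dimension at most $d-2i-1$. Those with $h^0=1$ form a family of dimension at most $d$. So $\det R$ lies in a fixed subset of $\Pic^{3g-6}(C)$ of dimension at most $3g-6-2(g-3)-1 = g-1$. This contradicts the generality of $\zeta$.
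\end{proof}

\begin{prop}\label{split}
We have $G \cong \cO_C \oplus R$. Moreover $n'=3$, and so $Z=0$.
\end{prop}

\begin{proof}
Let $g \geq 4$ and let $\sigma_0,\sigma_1$ be general sections of $G$. The projection $G \to G/\sigma_1 \cong R$ sends $\sigma_0$ to a nowhere vanishing section $m$. So $m$ kills the class of the extension $0 \to \cO_C \to G \to R \to 0$ defined by $\sigma_0$, and Lemma \ref{martens} applies.

Let $g=3$. Then $\det G = \cO_C(p_1+p_2+p_3)$ for three general points, and $G$ is obtained from $H^0(G) \otimes \cO_C$ by allowing a simple pole at each $p_i$ along a vector $v_i$. If the $v_i$ are dependent, a linear form vanishing on them extends to a map $G \to \cO_C$, which gives the splitting. Suppose instead that they are independent for general $L$, so that $G = \bigoplus \cO_C(p_i)$.

The components of $x \mapsto \sigma_x$ form a basis $b_1,b_2,b_3$ of $H^0(B)$, and have no common zero. The $i$-th component of $u_x$ lies in $H^0(K(-p_i-x))$. As $x$ varies, these lines form a subbundle $K^{-1}(p_i)$ of $H^0(K) \otimes \cO_C$. So $x \mapsto u_x$ is given by sections $a_i$ of $NK^{-1}(p_i)$. They have no common zero, since the kernel $H^0(L\xi)$ of $H^0(E^\vee \otimes \xi) \to H^0(G^\vee)$ vanishes.

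The $p_i$ are not collinear on the canonical curve. Hence $\bigoplus K^{-1}(p_i) \to E_K^*$ is surjective, and its kernel is a line bundle of degree $-5$. The relation $u_x(\sigma_x)=0$ says that $(a_ib_i)_i$ is a non-zero section of the tensor product of this kernel with $NB$. It therefore has $3n'+1$ zeros. At each zero, $\{i \mid b_i = 0\}$ is a non-empty proper subset of $\{1,2,3\}$. As $L$ varies, the monodromy permutes the $p_i$ arbitrarily, so the number of zeros with a given subset depends only on the size of the subset. The total is thus divisible by $3$, a contradiction.

Finally, for any $g$, the restriction of $u_x$ to $R \subset G$ is a section of $E_\zeta$ vanishing at $x$, hence a multiple of $ev_x$. For general $x$ it is non-zero, because $G = \cO_C\sigma_x \oplus R$. This gives a non-zero section of $N\zeta^{-1}$, which is general of degree $(n'-1)g-1$. So $n'=3$.
\end{proof}

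\subsection{Reconstruction of $E$}

Let $\gamma$ be a non-zero section of $\zeta M^{-1}L^{-1} = KM^{-2}c^{-1}$. Its divisor $\Gamma$ has degree $5$. We tensor \eqref{euler} with $M$, push out by $\gamma : \zeta^{-1}M \to L^{-1}$, and denote the resulting rank-$3$ bundle by $P(L,\Gamma)$. It contains $H^0(\zeta)^* \otimes M$ with quotient $\cO_\Gamma$. In particular $ev_x$ gives a map $M \to P(L,\Gamma)$.

\begin{prop}\label{reconstruct}
There is $\Gamma \in |KM^{-2}c^{-1}|$ such that for general $(L,x)$
\begin{equation}\label{amalgam}
E \cong \mathrm{coker}\Big( M \xrightarrow{(ev_x,\,ev_x)} P(L,\Gamma) \oplus P(L_x,\Gamma) \Big).
\end{equation}
The space $\Hom(M,E)$ has dimension $5$, and the map $\Hom(M,E) \otimes M \to E$ is injective with cokernel $\cO_\Gamma^{\oplus 2}$. For any other line bundle $M'$ of degree $g-3$ we have $\dim \Hom(M',E) \leq 4$.
\end{prop}

\begin{proof}
The summand $R \subset G$ is unique, as $\Hom(R,\cO_C) = 0$. Let $P_L \subset \ker t_L$ be the preimage of $R \otimes \xi \cong E_\zeta \otimes M$. We have exact sequences
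\begin{equation}\label{filt}
0 \to L^{-1} \to P_L \to E_\zeta \otimes M \to 0, \qquad 0 \to \xi \to E/P_L \to KL^{-1} \to 0 .
\end{equation}
For general $x$ we have $\sigma_x \notin H^0(R)$. So $P_L$ contains $s_L$ but not $s_{L_x}$, and symmetrically for $P_{L_x}$. Both sections lie in $\ker t_L \cap \ker t_{L_x}$, which has rank $3$. Hence $P_L \cap P_{L_x}$ has rank $1$ and does not contain $s_L$. The map $E \to E/P_L \oplus E/P_{L_x}$ is thus generically surjective. Its target has determinant $K^2c^{-2}$, so its maximal minors define a non-zero map $e_x : M \to P_L \cap P_{L_x}$.

The section of $E_\zeta$ induced by $e_x$ is non-zero and is killed by $u_x|_R = ev_x$. It therefore lies in the subbundle $\cO_C(x)$ of \eqref{ext}, and equals $ev_x$ up to a scalar. The $ev_x$ span $H^0(E_\zeta)$ and $\Hom(M,L^{-1}) = 0$, so $\Hom(M,P_L) = H^0(\zeta)^*$. It follows that $P_L$ is the push-out of \eqref{euler}, tensored with $M$, by a map $\gamma_L : \zeta^{-1}M \to L^{-1}$. This map is non-zero, since otherwise $E$ would contain the rank-$2$ bundle $E_\zeta \otimes M$ of degree $3g-4>2g-2$. So $P_L = P(L,\Gamma_L)$, where $\Gamma_L$ is the divisor of $\gamma_L$.

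The map $e_x$ can only vanish at $x$, and it does not if $x \notin \Gamma_L$. Hence $(P_L \oplus P_{L_x})/M$ is a vector bundle of degree $2(3g-4)-(g-3) = \deg E$. Its natural map to $E$ is generically bijective, hence an isomorphism. In particular $E$ contains $M^{\oplus 5}$ with quotient $\cO_{\Gamma_L} \oplus \cO_{\Gamma_{L_x}}$.

For $M'$ of degree $g-3$ and general $L$, the sequences \eqref{filt} give
$$\dim \Hom(M',E) \leq h^0(E_\zeta \otimes MM'^{-1}) + 2.$$
The right-hand side is $5$ if $M' = M$. Otherwise $MM'^{-1}(x)$ has no sections for general $x$, and the right-hand side is at most $4$ by \eqref{ext}. Therefore $\Gamma_L + \Gamma_{L_x}$ is the divisor of the determinant of $\Hom(M,E) \otimes M \to E$. So $\Gamma_{L_x}$ does not depend on $x$. Since the classes $x-y$ generate $J$, the divisor $\Gamma_L$ does not depend on $L$.
\end{proof}

Since $c = KM^{-2}(-\Gamma)$, formula \eqref{amalgam} shows that \emph{$E$ is determined by the pair $(M,\Gamma)$}. Note also that $\det E = M^5(2\Gamma)$.

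\subsection{Existence}

Let $V$ be a two-dimensional vector space with determinant $[\, ,\, ]$. Let $A$ be the space of $\mathrm{SL}(V)$-invariant multilinear forms in six vectors $y_1,\dots,y_5,y$. It has dimension $5$ and is spanned by products of three brackets. These are the classical coordinates of the Segre cubic, see \cite{DO}. The forms divisible by $[y,y_j]$ form a two-dimensional subspace $T_j \subset A$.

Let $M$ be a line bundle of degree $g-3$ and let $\Gamma = q_1+\dots+q_5$ be a reduced divisor. We define $E_{M,\Gamma}$ as the sheaf of sections of $A \otimes M(\Gamma)$ whose value at $q_j$ lies in $T_j$ for each $j$. It has rank $5$ and slope $g-1$.

\begin{prop}\label{exist}
Let $C$ be any curve of genus $g \geq 3$. For general $\Gamma$, the bundle $E = E_{M,\Gamma}$ is a base bundle. If $C$ is as in Theorem 1.1, then $n=2$ and the pair associated with $E$ is $(M,\Gamma)$.
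\end{prop}

\begin{proof}
The bundle $E^\vee$ is the sheaf of sections of $A^* \otimes KM^{-1}$ whose value at $q_j$ lies in $T_j^\perp$. For general $L$, take $V = H^0(KM^{-1}L^{-1})^*$ and let $y_j$ be evaluation at $q_j$. Then
$$ H^0(E^\vee \otimes L^{-1}) = \{ \tau \in \Hom(V,A^*) \mid \tau(y_j) \in T_j^\perp \text{ for all } j\}.$$
This space contains the map $\tau_0$ sending $y$ to evaluation at $(y_1,\dots,y_5,y)$.

A map $f : C \to \PP^1$ of degree $g+1$ has $h^1(f^*T_{\PP^1}) = 0$ and $h^0(f^*T_{\PP^1}) = g+3 \geq 6$. So for general $(\Gamma,z,L)$ the images of $q_1,\dots,q_5,z$ are six general points of $\PP V$. Hence $\tau_0 \neq 0$, and the values of these sections at $z$ span $A^*$ as $L$ varies.

We show that $\tau_0$ spans the above space. By semicontinuity we may specialize to $y_1 = y_2 = e_1$, $y_3=y_4=e_2$, $y_5 = e_1+e_2$, where $e_1,e_2$ is a basis of $V$. Since $T_i \cap T_j = 0$ for $i \neq j$, the first four conditions confine each $\tau(e_i)$ to a line. The fifth condition is independent of them, because $\tau_0(e_1)$ does not vanish on $[y,y_5][y_1,y_3][y_2,y_4] \in T_5$. So $h^0(E^\vee \otimes L^{-1}) = 1$.

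A subsheaf $F \subset E^\vee$ with $\chi(F)>0$ would now contain all the sections $\tau_0$. It would have rank $5$, which is impossible as $\chi(E^\vee) = 0$. So $E$ is a base bundle.

Each bracket, viewed as a function of $L$, is the equation of a translate of $\Theta$, and these $15$ translates are distinct. So $L \mapsto [t_L(z)]$ is given by a linear system of class $3\Theta$ without fixed component. If $C$ is as in Theorem 1.1, this gives $n'=3$ and $n=2$. The inclusion $A \otimes M \subset E$ identifies the associated pair, by Proposition \ref{reconstruct}.
\end{proof}

Let $\cB_5^+ \subset \cB_5$ be the set of bundles with $n=2$, and let $\cB_5^-$ be the set of their Serre duals. By Propositions \ref{sections} and \ref{split}, $\cB_5$ is their disjoint union. Both are closed: $n=2$ if and only if $E \otimes \cP \otimes \cD_0$ has a non-zero section for some line bundle $\cD_0 \equiv 2\Theta$ on $J$.

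We identify $Y$ with the variety of pairs $(M,\Gamma)$ such that $M^5(2\Gamma) = \kappa^5$, by putting $M = \lambda\kappa$. It is connected, because the map $\Gamma \mapsto \cO_C(-2\Gamma)$ is surjective on $H_1(\,\cdot\,,\mathbb{Z}/5)$. Proposition \ref{exist} defines a rational map from $Y$ to $\cB_5^+$.

Let $((M,\Gamma),E)$ lie in the closure of its graph. By semicontinuity $\dim \Hom(M,E) \geq 5$. So by Proposition \ref{reconstruct} this dimension equals $5$, and $M$ is the line bundle associated with $E$. As the dimension is constant, the determinant of $\Hom(M,E) \otimes M \to E$ varies continuously, and its divisor is $2\Gamma$. Hence $E$ is the unique bundle with associated pair $(M,\Gamma)$. By Zariski's main theorem we obtain a bijective morphism $Y \to \cB_5^+$.

\subsection{Smoothness}

It remains to show that the tangent space to the scheme $\cB_5$ at any $E \in \cB_5^+$ has dimension at most $5$. Then $\cB_5$ is smooth, and the bijection $Y \to \cB_5^+$ is an isomorphism.

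\begin{lem}\label{codim}
The set of $L \in J$ with $s_L = 0$ has codimension at least $3$.
\end{lem}

\begin{proof}
We first show that $\Sigma = \{\eta \in \Pic^{-1}(C) \mid h^0(E \otimes \eta)>0\}$ has dimension at most $g-3$. Put $A = \Hom(M,E)$, so that $A \otimes M \subset E \subset A \otimes M(\Gamma)$. For $\eta$ outside a set of dimension $g-3$, the space $V = H^0(M\eta(\Gamma))^*$ has dimension $2$. A non-zero section of $E \otimes \eta$ gives a linear map $V \to A$.

If this map has rank $1$, the section lies in a subbundle $M(\Gamma') \subset E$ with $\Gamma' \leq \Gamma$. Stability gives $\deg \Gamma' \leq 1$, so $M\eta(\Gamma')$ is effective of degree at most $g-3$. If it has rank $2$, the section lies in the saturation of $V \otimes M$, in which $V \otimes M$ has colength at most $3$ by stability. Then the base divisor of the pencil $|M\eta(\Gamma)|$ contains a subdivisor of $\Gamma$ of degree $2$, whose residual is a pencil of degree $g-1$. In both cases $\eta$ moves in dimension at most $g-3$.

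Now suppose that $s_L=0$ for all $L$ in a subvariety $X \subset J$ of codimension $2$. For general $x$, the locus $\{L \mid s_L(x) = 0\}$ is the indeterminacy locus of $L \mapsto [s_L(x)]$. By Proposition \ref{symmetry} it is invariant under $L \mapsto L_x$. So $s_{L_x}(x) = 0$ for $L \in X$. As $(L,x)$ runs over $X \times C$, the $L_x$ sweep out a divisor, so $s_{L_x} \neq 0$ in general. Hence $cL^{-1} \in \Sigma$ for general $L \in X$, a contradiction.
\end{proof}

\begin{prop}
For $E \in \cB_5^+$ with associated pair $(M,\Gamma)$, there is an injective linear map $T_E\cB_5 \to T_\Gamma C^{(5)}$.
\end{prop}

\begin{proof}
Let $\Lambda = \CC \oplus I$ be the quotient of the local ring of $\cB_5$ at $E$ by the square of its maximal ideal. Let $\wt{E}$ be the corresponding deformation of $E$, with constant determinant. We carry out the preceding constructions over $\Lambda$, marking deformed objects with a tilde.

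\emph{The symmetry deforms.} By definition of the base scheme, the determinant of the complex $\wt{K}^0 \to \wt{K}^1$ vanishes identically. Where $h^0(E \otimes L) = 1$, this complex is locally quasi-isomorphic to multiplication by its determinant, so $s$ and $t$ lift locally there. In general, the obstruction to lifting $s$ locally is a section of $R^1p_*(E \otimes \cP) \otimes I$, which we have just seen to be torsion. On the open set $U = \{L \mid s_L \neq 0\}$, the sheaf $R^1p_*(E \otimes \cP)$ has projective dimension at most $1$. Since $Z=0$, it is torsion-free there. So $p_*(\wt{E} \otimes \cP)$ is a deformation of the line bundle $\cD^{-1}$ over $U$.

By Lemma \ref{codim} we have $H^1(U,\cO) = H^1(J,\cO)$, so this deformation extends to $J$. Linear parts are unchanged under deformation, by rigidity. The proof of Proposition \ref{symmetry} therefore gives a deformation $\wt{c}$ of $c$ for which that proposition holds at all $\Lambda$-points $\wt{L}$ over a general $L$. The proof that $t_L(s_L) = 0$ also applies.

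We obtain $\wt{M}$, $\wt{\zeta}$, $\wt{B}$, $\wt{R}$, $\wt{G}$, $\wt{\sigma}_x$ and $\wt{u}_x$. All sections of $G$ lift, since the $\sigma_x$ do. Let $\wt{\sigma}$ lift a section $\sigma$ as in Proposition \ref{quotient}. Then all sections of $G/\sigma$ lift, and by Serre duality so do those of $(G/\sigma)^\vee = E_\zeta$. Hence $\wt{G}/\wt{\sigma} \cong \wt{R}$.

\emph{The splitting deforms.} The class of $0 \to \cO \to \wt{G} \to \wt{R} \to 0$ lies in $\Ext^1(R,\cO_C) \otimes I$. As in Proposition \ref{split}, its coboundary map vanishes and it is killed by a nowhere vanishing section of $\wt{R}$. Since $R$ is simple, $\Ext^1(R,R) \otimes I$ injects into $\Ext^1(\wt{R},\wt{R})$. So for $g \geq 4$ the class is zero, by Lemma \ref{martens}.

For $g=3$ we argue directly. Write $\sigma_x = (b(x),\rho_x) \in \CC \oplus H^0(R)$, with $b \in H^0(B)$. The projections $G \to G/\sigma \cong R$ span $\Hom(G,R) = H^0(R) \oplus \CC$ and they lift, so $H = \Hom(\wt{G},\wt{R})$ is free of rank $3$. Where $b(x) \neq 0$, the elements of $H$ killing $\wt{\sigma}_x$ form a line $\pi_x$, and $\wt{u}_x$ is proportional to $ev_x \circ \pi_x$.

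The map $\pi \mapsto ev_x \circ \pi$ is injective on $\Hom(G,R)$ unless $\zeta \cong K(x+x'-q)$ for some $x',q \in C$. There are six such points $x$, and the monodromy in $L$ permutes them transitively, because the triples $(x,x',q)$ form an irreducible variety. Since $b$ has only five zeros, none of them is among these six. So $\wt{u}_x$ determines $\pi_x$ near the zeros of $b$, and $x \mapsto \pi_x$ extends to a morphism to $\PP H$ on the whole curve. Its line bundle is $\wt{N}\wt{\zeta}^{-1}$.

As $n'=3$, the sections of $E^\vee \otimes \xi$ generate $s_L^\perp \otimes \xi$, which has degree $3g+1$. Taking determinants over $\Lambda$ gives $\wt{N} = \wt{\zeta}\wt{B}$. Hence $\pi_x = \pi(\wt{\sigma}_x)$ for a linear map $\pi : H^0(\wt{G}) = H^0(\wt{B})^* \to H$. The image of $C$ under $|B|$ lies on no conic, so $\pi(\sigma)\sigma = 0$ for all $\sigma \in H^0(\wt{G})$. Thus $\pi(\sigma_0)\sigma_1 = -\pi(\sigma_1)\sigma_0$. For general $\sigma_0,\sigma_1$ this section $m$ vanishes nowhere, and $\wt{G}$ is the fibre product of two copies of $\wt{R}$ over $\wt{R}/m$. So $\wt{G}$ splits.

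\emph{Conclusion.} The splitting gives subbundles $\wt{P}_L \subset \wt{E}$. Since $E = P_L + P_{L_x}$, the intersection $\wt{P}_L \cap \wt{P}_{L_x}$ is a line subbundle, isomorphic to $\wt{M}$. As in Proposition \ref{reconstruct}, it induces the section $ev_x$, and these sections generate $H^0(E_{\wt{\zeta}})$. So $\wt{P}_L$ is the push-out defined by a deformation $\wt{\Gamma}_L$ of $\Gamma$, and $\wt{E} = (\wt{P}_L \oplus \wt{P}_{L_x})/\wt{M}$. The module $\Hom(\wt{M},\wt{E})$ is then free of rank $5$, and the determinant of its evaluation map has divisor $\wt{\Gamma}_L + \wt{\Gamma}_{L_x}$. As before, it follows that $\wt{\Gamma}_L = \wt{\Gamma}$ is independent of $\wt{L}$. Thus \eqref{amalgam} holds over $\Lambda$.

The divisor $\wt{\Gamma}$ defines a linear map $T_E\cB_5 \to T_\Gamma C^{(5)}$. Along a vector in its kernel, $\wt{\Gamma}$ is constant. So is $\wt{M}$, because $\wt{M}^5(2\wt{\Gamma}) = \kappa^5$, and so is $\wt{c} = K\wt{M}^{-2}(-\wt{\Gamma})$. Taking $\wt{L}$ constant in \eqref{amalgam}, we see that the deformation of $E$ is trivial.
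\end{proof}

This completes the proof of Theorem 1.1.

\end{document}
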